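\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathrm{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Unique Selections under Forward Induction:\\[0.3ex]
Bonuses, Contagion and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\cite{pz} show that every extensive form rationalizable outcome of a finite dynamic game is the only such outcome for some arbitrarily close profile of subjective models, whether or not the game satisfies richness. This paper gives a short, self-contained proof. One device, a bonus for following a given strategy, both starts the contagion and breaks ties along it. A compactness argument shows that small bonuses do not change which strategies survive a given number of rounds for some type, and a single induction then builds the selecting types. The proof applies to all types, finite or not, and one sequence of perturbed payoff structures serves for every type and every outcome.
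\end{abstract}

\section{Introduction}

In the \textit{Romance of the Three Kingdoms}, Zhuge Liang is caught in an almost undefended town by the army of Sima Yi. He has the gates thrown open and sits on the wall playing the zither. Sima Yi knows his rival to be cautious and can think of only one reason why a cautious man would do this. He concludes that an ambush is waiting, and withdraws. His reasoning is forward induction, and its force comes from the explanations he does \textit{not} entertain. Had he allowed for one more motive for opening the gates, he might have marched in.

This is the obstacle to any unique selection argument for forward induction. Arguments in the tradition of \cite{wy07} work by giving players new motives. But a new motive can make sense of a move that made no sense before, and so overturn the very prediction that was to be selected. \citet[henceforth PZ]{pz} overcome the obstacle by letting players disagree, at high orders, about which payoff states are possible. Their Theorem~1 says that any extensive form rationalizable outcome of a profile of finite types is uniquely selected along some sequence of perturbed models. The proof takes six lemmas. It passes to a strict version of the solution concept, then modifies the types so that they are never surprised, and finally runs a contagion argument whose inductive step is verified in six parts.

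This paper proves the theorem with two short lemmas and a standard existence argument. It keeps the ingredients of PZ: small rewards that break ties, dominant strategies at a remote order, and control over the histories that can be rationalized. The simplification has three sources.

First, all the perturbations are of one kind. A player's payoff type is augmented by a \textit{bonus} that depends on the terminal history. A large bonus makes a strategy dominant and a small one breaks ties. All perturbed types then lie in one compact space, and erasing the bonuses maps them continuously to types of the original game.

Second, I never show that the target strategy remains rationalizable after a perturbation. It is enough that every strategy which \textit{is} rationalizable be equivalent to it. For this the new type needs only an initial belief that satisfies finitely many strict inequalities, and any close enough approximation of such a belief will do. Strict rationalizability, finite conjectures and the intermediate sequences of models all become unnecessary.

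Third, the equivalence used in the induction allows players' strategies to be replaced one at a time without changing the outcome. This reduces the verification of the contagion to the comparison of two integrals.

Section~\ref{sec:prelim} recalls dynamic games and types, and Section~\ref{sec:subjective} recalls subjective models and the solution concept. Section~\ref{sec:results} states the theorem and explains the argument. Section~\ref{sec:lit} discusses earlier work. The appendix contains the complete proof, which uses no result of PZ.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Dynamic games}

\subsubsection{Extensive forms}

An \textit{extensive form} $\Gamma$ has a finite set of players $I$ and a finite tree of histories, ordered by $\preceq$, with root $h^0$, partial histories $H$ and terminal histories $Z$. The length of $h$ is $|h|$, with $|h^0|=0$. At each partial history the active players choose simultaneously, and their choices are observed. Player $i$ is active at the histories in $H_i$, and a strategy $s_i\in S_i$ picks an available action at each of them. Profile $s$ leads from $h$ to the terminal history $z(s|h)$, and $z(s):=z(s|h^0)$ is its \textit{outcome}.

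Let $S_i(h)$ be the set of strategies that prescribe $i$'s moves on the path to $h$, and put
\[
S_{-i}(h):=\prod_{j\neq i}S_j(h),\quad H_i(s_i):=\{h\in H_i\mid s_i\in S_i(h)\},\quad Z(s_i):=\{z\in Z\mid s_i\in S_i(z)\}.
\]
Say that $s_i'$ \textit{departs from $s_i$ at $h$} if $h\in H_i(s_i)\cap H_i(s_i')$ and $s_i'(h)\neq s_i(h)$. Three facts follow directly from the definitions.
\begin{itemize}
\item[(T1)] Let $s_i\in S_i(h)$. Then $s_{-i}\in S_{-i}(h)$ if and only if $h\preceq z(s)$, and in that case $z(s|h)=z(s)$. Hence $S_{-i}(g)\cap S_{-i}(h)=\emptyset$ for any two incomparable $g,h\in H_i(s_i)$.
\item[(T2)] If $z(s_i',s_{-i})\neq z(s_i,s_{-i})$, then $s_i'$ departs from $s_i$ at the last history $h$ common to the two paths, and $s_{-i}\in S_{-i}(h)$.
\item[(T3)] If $s_i'$ departs from $s_i$ at $h$, then for every $s_{-i}\in S_{-i}(h)$ we have $z(s_i,s_{-i})\in Z(s_i)$ and $z(s_i',s_{-i})\notin Z(s_i)$.
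\end{itemize}

\subsubsection{Payoff structures}

A \textit{standard payoff structure} is a list $\Upsilon=(\Theta_0,(\Theta_i,u_i)_{i\in I})$. The set $\Theta_0$ of states of nature and the sets $\Theta_i$ of payoff types are nonempty, compact and metrizable. Their product is $\Theta$, and each $u_i:Z\times\Theta\to\mathbb{R}$ is continuous. Player $i$ knows her own payoff type. A \textit{dynamic game} is a pair $\langle\Gamma,\Upsilon\rangle$.

Payoff structures are compared through their \textit{canonical representations}. Let $\mathcal{C}_0(\Upsilon)$ be the set of utility profiles $(u_j(\cdot,\theta))_{j\in I}$ with $\theta\in\Theta$. Each $\theta_i$ determines the subset of profiles compatible with it, and $\mathcal{C}_i(\Upsilon)$ is the collection of these subsets. A sequence of structures converges if $\mathcal{C}_0$ and every $\mathcal{C}_i$ converge in the corresponding Hausdorff metrics.

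\subsection{Initial beliefs}

A \textit{type} $t_i$ consists of a payoff type $\theta_i(t_i)$ and a coherent hierarchy of initial beliefs. With the product topology, the set $T_i=T_i(\Theta)$ of all types is compact and metrizable, and there is a canonical homeomorphism
\[
T_i\longrightarrow\Theta_i\times\Delta(\Theta_0\times T_{-i}),\qquad t_i\longmapsto(\theta_i(t_i),\tau_i(t_i))
\]
\citep{mz,bd}. Spaces of probability measures carry the weak$^*$ topology. A measure is \textit{concentrated on} a set if some Borel subset of it has probability one.

A type is \textit{finite} if it belongs to one of a family of finite sets $Y_j\subseteq T_j$, $j\in I$, such that the belief of each type in $Y_j$ is finitely supported on $\Theta_0\times Y_{-j}$. So a type is finite exactly when its belief has finite support and involves only finite types. Two standard approximation results will be used.
\begin{itemize}
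\item[(D1)] Finite types are dense in $T_i$ \citep{mz}.
\item[(D2)] Let $D$ be a subset of a compact metrizable space. Every probability measure concentrated on the closure of $D$ is a limit of probability measures with finite support in $D$ \citep[see][Chapter~15]{ab}.
\end{itemize}

\section{Subjective models and rationalization}
\label{sec:subjective}

\subsection{Subjective payoff structures}

A \textit{subjective payoff structure} $d_i$ specifies the standard payoff structure $d_{i,1}$ that $i$ takes to be correct and, for each $j\neq i$, the subjective payoff structure $d_{j|i}$ that she ascribes to $j$. Unfolding this description gives standard payoff structures at every order. There is one consistency requirement: $d_{i,1}$ and the first component of $d_{j|i}$ must agree about $j$'s payoff types.\footnote{PZ write this as an equality between the two collections $\mathcal{C}_j$. In line with their verbal explanation and their examples, I take it to concern $j$'s own utility functions. Applied to whole utility profiles, it would force $\mathcal{C}_0$ to be the same at all orders. That would exclude their examples, and the theorem would fail in any complete-information static game with two strict equilibria. In the structures built below the two sets of $j$'s payoff types are identical, and each payoff type has the same set of own utility functions in both.} Common knowledge of $\Upsilon$ is again denoted by $\Upsilon$.

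A type is \textit{consistent} with $d_i$ if its payoff type and its first-order belief involve only states of $d_{i,1}$, it is certain that each opponent $j$ satisfies the same condition for $d_{j|i}$, and so on. The set of these types is $T_i(d_i)$, and a \textit{subjective model} is a pair $(d_i,t_i)$ with $t_i\in T_i(d_i)$.

Subjective payoff structures converge if they do so order by order. All the state spaces used below are subsets of one compact space on which utilities are continuous, and types converge in the product topology of hierarchies over that space.

\subsection{Solution concept}

\subsubsection{Conjectures and sequential rationality}

Fix a subjective model $(d_i,t_i)$, and let $\Theta_0$ and $u_i$ be those of $d_{i,1}$. Player $i$ is uncertain about a point of $\Theta_0\times T_{-i}(d_{-i|i})\times S_{-i}$. Write $E_h$ for the event $s_{-i}\in S_{-i}(h)$, which is both open and closed. A \textit{conjecture} is a family of probability measures $\mu_i=(\mu_i(h))_{h\in H_i\cup\{h^0\}}$ on this space such that:
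\begin{itemize}
\item[(C1)] $\mu_i(h)[E_h]=1$.
\item[(C2)] If $g\preceq h$, the restriction of $\mu_i(g)$ to $E_h$ equals $\mu_i(g)[E_h]\cdot\mu_i(h)$.\footnote{The proof applies word for word if this is required whenever $S_{-i}(h)\subseteq S_{-i}(g)$.}
\item[(C3)] The marginal of $\mu_i(h^0)$ on states of nature and types is $\tau_i(t_i)$.
\end{itemize}
Strategy $s_i$ is a \textit{best response} to $\mu_i$ if at every $h\in H_i(s_i)$ it maximizes
\[
s_i'\longmapsto\int u_i\big(z(s_i',s_{-i}|h),(\theta_0,\theta_i(t_i),\theta_{-i}(t_{-i}))\big)\,\mathrm{d}\mu_i(h).
\]

\subsubsection{Extensive form rationalizability}

Following \cite{bs}, say that $\mu_i$ \textit{strongly believes} a set $G$ of pairs $(t_{-i},s_{-i})$ if $\mu_i(h)$ is concentrated on $\Theta_0\times G$ whenever some pair in $G$ has $s_{-i}\in S_{-i}(h)$.

\begin{definition}[Extensive form rationalizability; \citealp{pearce}, \citealp{battigalli}, PZ]
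Set $\F_{i,0}(d_i,t_i):=S_i$. Strategy $s_i$ belongs to $\F_{i,k+1}(d_i,t_i)$ if it is a best response to a conjecture that strongly believes the graph of $\F_{-i,m}(d_{-i|i},\cdot)$ for every $m\le k$. Such a conjecture is said to \textup{justify} $s_i$. Finally, $\F_i(d_i,t_i):=\bigcap_{k}\F_{i,k}(d_i,t_i)$.\footnote{The recursion as printed in PZ imposes each restriction one step later, and so lists every round twice. The intersection is the same.}
\end{definition}

The sets $\F_{i,k}(d_i,t_i)$ decrease in $k$. For profiles, write $\F(d,t):=\prod_i\F_i(d_i,t_i)$ and $T(d):=\prod_iT_i(d_i)$.

\section{Results}
\label{sec:results}

\subsection{Unique selections}

\begin{theorem}[Structure theorem for extensive form rationalizability]
\label{thm}
Let $\langle\Gamma,\Upsilon\rangle$ be a dynamic game. There is a sequence $(d^n)_{n\in\mathbb{N}}$ of profiles of subjective payoff structures, converging to $\Upsilon$, with the following property. For every profile of types $t\in T(\Upsilon)$ and every $s\in\F(\Upsilon,t)$ there are profiles of finite types $t^n\in T(d^n)$ such that:
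\begin{itemize}
\item[$(i)$] $(t^n)_{n\in\mathbb{N}}$ converges to $t$.
\item[$(ii)$] For every $n$, the set $\F(d^n,t^n)$ is nonempty and each of its elements $s^n$ satisfies $z(s^n|h^0)=z(s|h^0)$.
\end{itemize}
\end{theorem}

This contains Theorem~1 of PZ, where $t$ is assumed to be finite and the structures $d^n$ are allowed to depend on $t$ and $s$.

\subsection{Discussion: How the selection works}

Let $\Sigma_{i,k}$ be the set of strategies that survive $k$ rounds in $\Upsilon$ for some type of player $i$. The perturbed structure caps bonuses at $\eps$ in its first $k$ orders and allows large bonuses after that. Lemma~\ref{lem:stable} shows that, for small $\eps$, the strategies that survive $k$ rounds for some perturbed type are again exactly $\Sigma_{i,k}$. This removes the obstacle described in the introduction: the new motives rationalize no new moves.

Lemma~\ref{lem:contagion} then shows that a strategy surviving $k$ rounds can be selected, up to differences that are invisible when the opponents play in $\Sigma_{-i,k}$. For $k=0$ a large bonus does it. For the inductive step, take a conjecture that justifies the strategy and average its conditional beliefs into one initial belief, with weights that fall rapidly along the tree. Every relevant history now has positive probability, and a small bonus makes each departure from the strategy strictly costly. Replace the opponents by nearby types that select what they were supposed to play. Their behavior may remain undetermined after moves outside $\Sigma_{i,k}$, but by Lemma~\ref{lem:stable} player $i$ never makes such a move.

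\section{Related literature}
\label{sec:lit}

The theorem and its framework are due to PZ, whose proof is the only earlier one I know. Several ideas used here come from that proof: rewarding the terminal histories consistent with a strategy, placing a rich structure at a remote order, and pinning down behavior only at histories that can be rationalized. Lemma~\ref{lem:stable} is a counterpart of their Lemma~7 and rests on the same kind of limit argument. Lemma~\ref{lem:contagion} does the work of their Lemmas~2 to~6.

Contagion from dominant strategies goes back to \cite{rubinstein} and \cite{cvd}. Making a best response strict and then inducting on the order of beliefs is the method of \cite{wy07}. \cite{penta12} and \cite{chen} extend it to dynamic games under richness, and the idea of perturbing beliefs so that the relevant histories receive positive probability belongs to this line of work. Representing conditional beliefs by a mixture with rapidly falling weights is a standard device; see \cite{myerson} and \cite{bbd}. Lemma~\ref{lem:exist} is the usual existence argument for rationalizability, included for completeness.

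\cite{penta13} and \cite{ctx} study selections in static games whose space of payoff states is fixed and need not be rich. Here, as in PZ, the space itself is perturbed. On the non-monotonicity of forward induction with respect to restrictions on beliefs, which is the reason Lemma~\ref{lem:stable} needs an argument, see \cite{bc}.

\appendix

\section{Proofs}

\subsection{Additional notation}

\subsubsection{Bonuses}

Fix $\langle\Gamma,\Upsilon\rangle$ and a number $M$ with $M>u_i(z,\theta)-u_i(z',\theta)$ for all $i,z,z',\theta$. Let $\hat\Upsilon$ have states of nature $\Theta_0$, payoff types $(\theta_i,b_i)\in\Theta_i\times[0,M]^Z$ and utilities
\[
\hat u_i\big(z,(\theta_0,(\theta_j,b_j)_{j\in I})\big):=u_i(z,\theta)+b_i(z).
\]
Call $b_i$ player $i$'s \textit{bonus}, and let $\hat T_i$ be her space of types in $\hat\Upsilon$. Identify $\theta_i$ with $(\theta_i,0)$. Then $T_i$ is the subset of $\hat T_i$ in which the bonus is zero and there is common certainty of zero bonuses.

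Erasing the bonuses at every order of a hierarchy defines a continuous map $p:\hat T_i\to T_i$, which is the identity on $T_i$. Let $p$ act on tuples through their type coordinates, and on measures by taking images. Then $\tau_i(p(\hat t_i))=p\,\tau_i(\hat t_i)$.

\subsubsection{Perturbation of payoff structures}

For $\eps\in(0,M]$, let $\Upsilon^\eps$ be the restriction of $\hat\Upsilon$ in which every player's bonus lies in $[0,\eps]^Z$. Define $d_i^{k,\eps}$ recursively:
\begin{itemize}
\item $d_i^{0,\eps}$ is common knowledge of $\hat\Upsilon$.
\item For $k\geq1$, $d_i^{k,\eps}$ ascribes $d_j^{k-1,\eps}$ to each $j\neq i$. If $k\geq2$, its first component is $\Upsilon^\eps$. If $k=1$, its first component is the restriction of $\hat\Upsilon$ in which only $i$'s own bonus is capped at $\eps$.
\end{itemize}
In each case $i$ attributes to $j$ the same payoff types that, in her view, $j$ attributes to herself, and $j$'s utility does not depend on the others' bonuses. So the consistency requirement holds. The sets $T_i^{k,\eps}:=T_i(d_i^{k,\eps})$ are given by $T_i^{0,\eps}=\hat T_i$ and
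\[
T_i^{k+1,\eps}=\big\{\hat t_i\in\hat T_i\;\big|\;\hat t_i\text{ has bonus in }[0,\eps]^Z\text{ and }\tau_i(\hat t_i)[\Theta_0\times T_{-i}^{k,\eps}]=1\big\}.
\]
By induction they are closed, contain $T_i$, and shrink as $k$ rises or $\eps$ falls. A type in all of them has zero bonus and is certain that the opponents' types are in all of them. Their intersection is therefore $T_i$.

\subsubsection{Selection}

Let $G_{i,\ell}\subseteq T_i\times S_i$ be the graph of $\F_{i,\ell}(\Upsilon,\cdot)$, and let $\Sigma_{i,\ell}$ be its projection on $S_i$. Define $G_{i,\ell}^{k,\eps}$ and $\Sigma_{i,\ell}^{k,\eps}$ in the same way from $\F_{i,\ell}(d_i^{k,\eps},\cdot)$. The subscript $-i$ denotes the product over $j\neq i$. All these sets decrease in $\ell$, and they are nonempty by Lemma~\ref{lem:exist} below, whose proof is independent of the other lemmas.

Write $s_i'\sim_k s_i$ if both strategies belong to $\Sigma_{i,k}$ and $z(s_i',s_{-i})=z(s_i,s_{-i})$ for every $s_{-i}\in\Sigma_{-i,k}$. Replacing one player's strategy at a time gives
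\begin{equation}
\label{eq:swap}
s_j'\sim_k s_j\text{ for every }j\in I\quad\Longrightarrow\quad z(s')=z(s).
\end{equation}
Given $\eps$, say that $\hat t_i$ \textit{$k$-selects} $s_i$ if $\hat t_i$ is a finite type in $T_i^{k,\eps}$ and every $s_i'\in\F_{i,k+1}(d_i^{k,\eps},\hat t_i)$ satisfies $s_i'\sim_k s_i$.

\subsection{Proof of the theorem}

\begin{proof}
Take the numbers $\bar\eps_k>0$ of Lemma~\ref{lem:stable} below, and choose $\eps_n\downarrow0$ with $\eps_n\le\min\{\bar\eps_0,\dots,\bar\eps_n\}$. Put $d_i^n:=d_i^{n,\eps_n}$. The first $n-1$ orders of $d_i^n$ all equal $\Upsilon^{\eps_n}$, whose canonical representation is within $\eps_n$ of that of $\Upsilon$ in the supremum norm. Hence $d^n$ converges to $\Upsilon$.

Let $s\in\F(\Upsilon,t)$, so that $(t_i,s_i)\in G_{i,n}$ for all $i$ and $n$. By Lemma~\ref{lem:contagion} below, applied with $\eps=\eps_n$, there are types $t_i^n$ such that $t_i^n$ $n$-selects $s_i$ and $p(t_i^n)\to t_i$. Every limit point of $(t_i^n)_n$ in the compact space $\hat T_i$ lies in $\bigcap_nT_i^{n,\eps_n}=T_i$, where $p$ is the identity, and so equals $t_i$. This proves $(i)$.

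The set $\F(d^n,t^n)$ is nonempty by Lemma~\ref{lem:exist}. If $s^n$ belongs to it, then $s_i^n\sim_n s_i$ for every $i$, and \eqref{eq:swap} gives $(ii)$.
\end{proof}

\subsection{Lemma \ref{lem:stable}: Small bonuses rationalize no new strategy}

\begin{lemma}
\label{lem:stable}
For every $k\geq0$ there is $\bar\eps_k\in(0,M]$ such that $\Sigma_{i,\ell}^{k,\eps}=\Sigma_{i,\ell}$ for all $i\in I$, $\ell\le k$ and $\eps\le\bar\eps_k$.
\end{lemma}

\begin{proof}
We prove by induction on $k$ that, for all $i$ and $\ell\le k$:
\begin{itemize}
\item[$(a)$] $G_{i,\ell}\subseteq G_{i,\ell}^{k,\eps}$ for all small $\eps$.
\item[$(b)$] If $\eps_n\to0$, $(\hat t_i^n,s_i)\in G_{i,\ell}^{k,\eps_n}$ for all $n$, and $p(\hat t_i^n)\to t_i$, then $(t_i,s_i)\in G_{i,\ell}$.
\item[$(c)$] $\Sigma_{i,\ell}^{k,\eps}=\Sigma_{i,\ell}$ for all small $\eps$.
\end{itemize}
The claims are trivial for $\ell=0$, which covers $k=0$. Let $1\le\ell\le k$. By $(c)$ for $k-1$, once $\eps$ is small the following holds for every $m<\ell$:
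\begin{equation}
\label{eq:same}
\text{strong belief in $G_{-i,m}^{k-1,\eps}$ and in $G_{-i,m}$ restricts beliefs at the same histories.}
\end{equation}

\noindent\textsc{Claim $(a)$.} By $(a)$ for $k-1$, we have $G_{-i,m}\subseteq G_{-i,m}^{k-1,\eps}$ for all $m<\ell$ and small $\eps$. By \eqref{eq:same}, a conjecture that strongly believes the smaller set also strongly believes the larger one. So a conjecture justifying $s_i\in\F_{i,\ell}(\Upsilon,t_i)$ also justifies $s_i\in\F_{i,\ell}(d_i^{k,\eps},t_i)$.

\medskip
\noindent\textsc{Claim $(b)$.} Let $\mu_i^n$ justify $s_i\in\F_{i,\ell}(d_i^{k,\eps_n},\hat t_i^n)$. By compactness, pass to a subsequence along which $p\mu_i^n(h)$ converges, for every $h$, to some $\mu_i(h)$. The events $E_h$ are open and closed and $\tau_i$ is continuous, so (C1)--(C3) pass to the limit, and $\mu_i$ is a conjecture for $(\Upsilon,t_i)$. Since $k\geq1$, the bonus of $\hat t_i^n$ is at most $\eps_n$. Thus, at each $h\in H_i(s_i)$, strategy $s_i$ is within $\eps_n$ of optimal for $p(\hat t_i^n)$ against $p\mu_i^n(h)$. By continuity of $u_i$, it is a best response to $\mu_i$ for $t_i$.

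To check strong belief, let $m<\ell$ and suppose that $S_{-i}(h)$ meets $\Sigma_{-i,m}$. By \eqref{eq:same}, $\mu_i^n(h)$ is concentrated on $\Theta_0\times G_{-i,m}^{k-1,\eps_n}$ for large $n$. Let $x$ be in the support of $\mu_i(h)$. Each open neighborhood of $x$ has positive probability under $p\mu_i^n(h)$ for all large $n$. So, along a subsequence, $x$ is a limit of points of $p(\Theta_0\times G_{-i,m}^{k-1,\eps_n})$. By $(b)$ for $k-1$, $x\in\Theta_0\times G_{-i,m}$. Hence $\mu_i$ justifies $s_i\in\F_{i,\ell}(\Upsilon,t_i)$.

\medskip
\noindent\textsc{Claim $(c)$.} One inclusion follows from $(a)$. If the other failed for arbitrarily small $\eps$, then, $S_i$ being finite, some $s_i\notin\Sigma_{i,\ell}$ would satisfy $(\hat t_i^n,s_i)\in G_{i,\ell}^{k,\eps_n}$ along a sequence $\eps_n\to0$. A subsequence of $(p(\hat t_i^n))_n$ converges, and this contradicts $(b)$.
\end{proof}

\subsection{Lemma \ref{lem:contagion}: Contagion}

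\begin{lemma}
\label{lem:contagion}
Let $k\geq0$ and $0<\eps\le\min\{\bar\eps_0,\dots,\bar\eps_k\}$. For every player $i$, every $(t_i,s_i)\in G_{i,k}$ and every open set $O\subseteq T_i$ containing $t_i$, some type $\hat t_i$ with $p(\hat t_i)\in O$ $k$-selects $s_i$.
\end{lemma}

\begin{proof}
The proof is by induction on $k$. For $k=0$, use (D1) to pick a finite type $t_i'\in O$. Let $\hat t_i$ have payoff type $(\theta_i(t_i'),M\one_{Z(s_i)})$ and belief $\tau_i(t_i')$. It is finite and $p(\hat t_i)=t_i'$. If $s_i'\not\sim_0 s_i$, then by (T2) $s_i'$ departs from $s_i$ at some $h$. By (T3) and the choice of $M$, it is strictly worse than $s_i$ at $h$ under every belief. So $s_i'\notin\F_{i,1}(d_i^{0,\eps},\hat t_i)$, as required.

Now assume the claim for $k$, and let $\eps\le\min\{\bar\eps_0,\dots,\bar\eps_{k+1}\}$. Let $\mu_i$ justify $s_i\in\F_{i,k+1}(\Upsilon,t_i)$, and write $\theta_i:=\theta_i(t_i)$.

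\medskip
\noindent\textit{1. An initial belief under which departures are costly.} Let
\[
K:=\{h\in H_i(s_i)\cup\{h^0\}\mid S_{-i}(h)\cap\Sigma_{-i,k}\neq\emptyset\},
\]
which contains $h^0$. For each $h\in K$ and each $s_i'$ that departs from $s_i$ at $h$, define a continuous function on $\Theta_0\times T_{-i}\times S_{-i}$ by
\[
f_{h,s_i'}(\theta_0,t_{-i},s_{-i}):=
\begin{cases}
u_i(z(s_i,s_{-i}),\theta)+\eps-u_i(z(s_i',s_{-i}),\theta)&\text{if }h\preceq z(s_i,s_{-i}),\\
0&\text{otherwise,}
\end{cases}
\]
where $\theta=(\theta_0,\theta_i,\theta_{-i}(t_{-i}))$. By (T1), the first case is the event $E_h$. For $\delta\in(0,1)$ put
\[
\nu_\delta:=c_\delta\sum_{g\in K}\delta^{|g|}\mu_i(g),
\]
with $c_\delta>0$ the normalizing constant. The integral of $f_{h,s_i'}$ with respect to $\mu_i(g)$ is:
\begin{itemize}
\item at least $\eps$ if $g=h$, because $s_i$ is a best response to $\mu_i$;
\item nonnegative if $g\prec h$, by (C2) and the previous case;
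\item zero if $g$ and $h$ are incomparable, by (T1) and (C1);
\item at least $-M$ if $g\succ h$.
\end{itemize}
Therefore $\int f_{h,s_i'}\,\mathrm{d}\nu_\delta\geq c_\delta\,\delta^{|h|}(\eps-\delta M|K|)$. Also, $\nu_\delta\to\mu_i(h^0)$ as $\delta\to0$. So we can fix $\delta$ so small that $\nu=\nu_\delta$ has two properties:
\begin{itemize}
\item[(P1)] $\int f_{h,s_i'}\,\mathrm{d}\nu>0$ for each of the finitely many pairs $(h,s_i')$ above.
\item[(P2)] The type with payoff type $\theta_i$ and belief $\operatorname{marg}_{\Theta_0\times T_{-i}}\nu$ belongs to $O$.
\end{itemize}
Both are open conditions on $\nu$.

\medskip
\noindent\textit{2. Construction of the type.} Let $V_j$ be the set of pairs $(\hat t_j,s_j)$ such that $\hat t_j$ $k$-selects $s_j$. Since $\mu_i$ strongly believes $G_{-i,k}$, the measure $\nu_\delta$ is concentrated on $\Theta_0\times G_{-i,k}$. By the induction hypothesis, this set lies in the closure of $p(\Theta_0\times V_{-i})$. By (D2), there is then a probability measure $\lambda$ with finite support in $\Theta_0\times V_{-i}$ such that $\nu=p\lambda$ satisfies (P1) and (P2).

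Let $\hat t_i$ have payoff type $(\theta_i,\eps\one_{Z(s_i)})$ and belief $\operatorname{marg}_{\Theta_0\times\hat T_{-i}}\lambda$. It is a finite type in $T_i^{k+1,\eps}$, and $p(\hat t_i)\in O$ by (P2).

\medskip
\noindent\textit{3. Verification.} Let $\mu_i'$ justify $s_i'\in\F_{i,k+2}(d_i^{k+1,\eps},\hat t_i)$. By Lemma~\ref{lem:stable}, $s_i'\in\Sigma_{i,k+1}^{k+1,\eps}=\Sigma_{i,k+1}$, and $s_i$ belongs to this set too. Suppose that $s_i'\not\sim_{k+1}s_i$. Since $\Sigma_{-i,k+1}\subseteq\Sigma_{-i,k}$, (T2) shows that $s_i'$ departs from $s_i$ at some $h\in K$. Write $f:=f_{h,s_i'}\circ p$.

The measures $\mu_i'(h^0)$ and $\lambda$ have the same finitely supported marginal on $\Theta_0\times\hat T_{-i}$. Moreover, $\mu_i'(h^0)$ is concentrated on $\Theta_0\times G_{-i,k+1}^{k,\eps}$, because $\mu_i'$ strongly believes this nonempty graph. Take an atom $(\theta_0,\hat t_{-i},s_{-i})$ of $\lambda$ and an atom $(\theta_0,\hat t_{-i},s_{-i}')$ of $\mu_i'(h^0)$ with the same first two coordinates. Each $\hat t_j$ $k$-selects $s_j$, so $s_j'\sim_k s_j$ for all $j\neq i$. As $s_i,s_i'\in\Sigma_{i,k}$, \eqref{eq:swap} gives
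\[
z(s_i,s_{-i}')=z(s_i,s_{-i})\qquad\text{and}\qquad z(s_i',s_{-i}')=z(s_i',s_{-i}).
\]
The function $f$ depends on the opponents' strategies only through these two outcomes, so it takes the same value at both atoms. Using (P1), and then (C2) together with the fact that $f$ vanishes outside $E_h$, we get
\[
0<\int f\,\mathrm{d}\lambda=\int f\,\mathrm{d}\mu_i'(h^0)=\mu_i'(h^0)[E_h]\int f\,\mathrm{d}\mu_i'(h).
\]
By (T1) and (T3), the last integral is exactly what $\hat t_i$ gains at $h$, bonus included, by switching from $s_i'$ to $s_i$. It is positive and $h\in H_i(s_i')$, so $s_i'$ is not a best response to $\mu_i'$. This contradiction shows that $\hat t_i$ $(k+1)$-selects $s_i$.
\end{proof}

\subsection{Lemma \ref{lem:exist}: Existence for finite types}

\begin{lemma}
\label{lem:exist}
Let $(d_i,t_i)$ be a subjective model with $t_i$ finite. Then $\F_{i,k}(d_i,t_i)\neq\emptyset$ for every $k$, and hence $\F_i(d_i,t_i)\neq\emptyset$.
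\end{lemma}

\begin{proof}
We use induction on $k$, for all players and models at once. The case $k=0$ is trivial, so assume the claim for $k$. Let $G_m$ be the graph of $\F_{-i,m}(d_{-i|i},\cdot)$. The induction hypothesis lets us attach a strategy that survives $k$ rounds to each of the finitely many types in the support of $\tau_i(t_i)$. This extends $\tau_i(t_i)$ to a probability measure $\lambda_{k+1}$ on $\Theta_0\times G_k$. For $m\le k$, take a finitely supported probability measure $\lambda_m$ on $\Theta_0\times G_m$ that gives positive probability to every $s_{-i}$ occurring in $G_m$.

Let $\lambda^\delta$ be the normalization of $\sum_{m=0}^{k+1}\delta^{k+1-m}\lambda_m$. It gives positive probability to every $s_{-i}\in S_{-i}$, because $\lambda_0$ does. Put $\mu_i(h):=\lim_{\delta\to0}\lambda^\delta[\,\cdot\,|E_h]$. This limit is $\lambda_m[\,\cdot\,|E_h]$ for the largest $m$ with $\lambda_m[E_h]>0$. So $\mu_i$ is a conjecture for $(d_i,t_i)$, and it strongly believes each of $G_0\supseteq\dots\supseteq G_k$.

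Since $S_i$ is finite, some $s_i$ maximizes ex ante expected utility against $\lambda^\delta$ along a sequence $\delta\to0$. It is then optimal against $\lambda^\delta[\,\cdot\,|E_h]$ at every $h\in H_i(s_i)$, since otherwise changing it from $h$ onward would raise ex ante utility. In the limit, $s_i$ is a best response to $\mu_i$, so $s_i\in\F_{i,k+1}(d_i,t_i)$. Finally, a decreasing sequence of nonempty finite sets has nonempty intersection.
\end{proof}

\end{document}
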